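# Quasiconformal maps with identity boundary values in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate how far a $K$-quasiconformal map of the unit ball $B^n$, $n\ge3$, can move a point if it fixes the boundary pointwise. The largest hyperbolic displacement equals $\frac\pi2(K^{1/n}-K^{-1/n})$ up to a factor that is less than $2.2$ and tends to $1$ as $n\to\infty$, uniformly in $K$. In particular, for fixed $K$ these maps tend to the identity as the dimension grows. This answers a question of Manojlović and Vuorinen.

## 1. Introduction

Given a domain $G\subsetneq\mathbb R^n$, let $Id_K(\partial G)$ consist of the $K$-quasiconformal self-maps of $\overline{\mathbb R^n}$ that fix every point outside $G$. As in [Vä], $K$ bounds both the inner and the outer dilatation. Let $\rho_{B^n}$ be the hyperbolic metric with density $2/(1-|x|^2)$.

**1.1. Problem.** Estimate
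$$\Psi_n(K)=\sup\{\rho_{B^n}(x,f(x)):\ x\in B^n,\ f\in Id_K(\partial B^n)\}.$$

In the plane the answer is known exactly. Here $\mu(r)$ denotes the modulus of the plane Grötzsch ring.

**1.2. Theorem** (Teichmüller [Te], Krzyż [K]). *For $K>1$,*
$$\tanh\frac{\Psi_2(K)}2=\mu^{-1}\Big(\log\frac{\sqrt K+1}{\sqrt K-1}\Big).$$

Anderson and Vamanamurthy [AV] extended this bound to space, in terms of the linear dilatation, for maps with a certain symmetry. For general maps, the best explicit bounds we know are due to Manojlović and Vuorinen and to Vuorinen and Zhang. They involve the distortion function $\varphi_{K,n}(r)=1/\gamma_n^{-1}(K\gamma_n(1/r))$, where $\gamma_n$ is the Grötzsch capacity.

**1.3. Theorem** ([MV, Theorem 1.9], [VZ, Theorem 1.2]). *For $n\ge2$ and $K\ge1$,*
$$\Psi_n(K)\le\log\big(\varphi_{1/K,n}(1/\sqrt2)^{-2}-1\big),\tag{1.4}$$
$$\Psi_n(K)\le\log\big(\varphi_{1/K,n}(1/2)^{-1}-1\big).\tag{1.5}$$

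Both right sides are at least $\log K$ in every dimension, and both grow at least like $K^{1/(n-1)}$ (Remark 3.9). The exponent $1/n$ for large $K$ follows from a theorem of Vuorinen [Vu1]. That result has a constant depending on $n$ and gives no stability as $K\to1$.

Manojlović and Vuorinen asked in [MV, Section 1] whether, for fixed $K>1$, the maps in $Id_K(\partial B^n)$ approach the identity as $n\to\infty$. They refer to [AVV, Open problem 9, p. 478] for the expectation that they do. Our main theorem gives a positive answer, with the exact rate and the exact leading constant.

**1.6. Theorem.** *Let $n\ge3$ and $K\ge1$. Then*
$$\pi\sinh\frac{\log K}{n}\ \le\ \Psi_n(K)\ \le\ \pi\sinh\frac{\log((n+1)K)}{n}.\tag{1.7}$$
*Moreover,*
$$\Psi_n(K)\le(1+\varepsilon_n)\,\pi\sinh\frac{\log K}{n},\qquad \varepsilon_n=2\Big(\frac{\log(n+1)}{n}\Big)^{2/3}<1.2.\tag{1.8}$$

Thus $\Psi_n(K)\le\frac72(K^{1/n}-K^{-1/n})$. A map with linear dilatation $H$ has $K\le H^{n-1}$, so its displacement is at most $\frac72(H-1/H)$ in every dimension $n\ge3$, with no symmetry assumption.

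For the next statement, write $d_G(x)=\operatorname{dist}(x,\partial G)$ and
$$j_G(x,y)=\log\Big(1+\frac{|x-y|}{\min\{d_G(x),d_G(y)\}}\Big).$$

**1.9. Corollary.** *Let $n\ge3$ and $K\ge1$.*

1. *If $f\in Id_K(\partial B^n)$, then $|f(x)-x|\le\dfrac{7\log K}{2n}$ for all $x$. For fixed $K$,*
$$\lim_{n\to\infty}\,n\,\sup\{|f(x)-x|:x\in B^n,\ f\in Id_K(\partial B^n)\}=\frac\pi2\log K.$$
2. *If $G\subsetneq\mathbb R^n$ is a convex domain and $f\in Id_K(\partial G)$, then $j_G(x,f(x))\le7\sinh\dfrac{\log K}n$ for all $x\in G$.*

Part 1 improves the bound $\frac92(K-1)$, proved in [MV] for $K\le17$. Part 2 improves the bound of order $\sqrt{K-1}$ obtained in [VZ] for $K$ near $1$.

In a fixed dimension, Reshetnyak's stability theory [R] gives a better constant as $K\to1$.

**1.10. Theorem.** *For each $n\ge3$,*
$$\limsup_{K\to1+}\frac{\Psi_n(K)}{\log K}\le\frac4n.$$

By (1.7), the number $4$ cannot be replaced by one smaller than $\pi$. For $n=2$, the limit equals $4/n$ by Theorem 1.2. The exact value of $\Psi_n(K)$ for a fixed $n\ge3$ remains open.

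The proof of Theorem 1.6 uses no ring capacities. We apply the isoperimetric inequality to level sets of $f$ and of $f^{-1}$ on concentric spheres, and obtain two differential inequalities on a plane triangle. Combining the coarea formula, isoperimetry and Hölder's inequality is a standard rearrangement technique; see Talenti [Ta]. The use of two transverse families of surfaces is modelled on the length–area method of Grötzsch and Teichmüller. The lower bound comes from a shear of a familiar kind.

## 2. Preliminary results

**2.1. Standard facts.** We write $|E|$ for the measure of a set, $|A|$ for the operator norm of a matrix, and $J_f=|\det Df|$.

A $K$-quasiconformal map lies in $W^{1,n}_{\rm loc}$, is differentiable a.e., preserves null sets, and obeys the change of variables formula [Vä, Sections 32–34]. It satisfies
$$|Df|^n\le KJ_f,\qquad |Df^{-1}|^n\le KJ_{f^{-1}}\qquad\text{a.e.}\tag{2.2}$$

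A cap of radius $r$ in $S^{n-1}$ has perimeter $P(r)=\omega_{n-2}\sin^{n-2}r$, where $\omega_{n-2}$ is the area of $S^{n-2}$. Its measure is $A(r)=\int_0^rP$. The spherical isoperimetric inequality [BZ] says that $\operatorname{Per}E\ge P(r)$ whenever $|E|=A(r)$.

For $w\in W^{1,1}(S^{n-1})$, the coarea formula [EG, Section 5.5] reads
$$\int_{\{t_1<w<t_2\}}|\nabla w|=\int_{t_1}^{t_2}\operatorname{Per}\{w>t\}\,dt.\tag{2.3}$$
The same holds with $\{w<t\}$ in place of $\{w>t\}$.

**2.4. Cylinder coordinates.** We identify $\mathbb R^n\setminus\{0\}$ with $\mathbb R\times S^{n-1}$ through $(\tau,\xi)\mapsto e^\tau\xi$. This is conformal for the product metric, so (2.2) holds in that metric too. Until the end of 3.6, derivatives and volumes refer to the product metric, and $\nabla_\xi$ denotes the gradient along the spheres.

Let $H^n=\{x_n>0\}$. Maps in $Id_K(\partial H^n)$ fix $0$, $\infty$, and every point $(\tau,\xi)$ with $\xi_n\le0$.

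**2.5. Lemma.** *$\Psi_n(K)$ is the supremum of those $\rho\ge0$ for which some $g\in Id_K(\partial H^n)$ satisfies $g(0,e_n)=(\rho,e_n)$. For every integer $m\ge1$,*
$$m\,\Psi_n(K)\le\Psi_n(K^m).\tag{2.6}$$

*Proof.* Two points of $B^n$ at hyperbolic distance $\rho$ can be sent to $e_n$ and $e^\rho e_n$ by a Möbius map of $B^n$ onto $H^n$. Conjugating by this map gives the first claim.

Given such a $g$, put $g_j(x)=e^{j\rho}g(e^{-j\rho}x)$. Then $g_j\in Id_K(\partial H^n)$ sends $(j\rho,e_n)$ to $((j+1)\rho,e_n)$. Hence $g_{m-1}\circ\dots\circ g_0\in Id_{K^m}(\partial H^n)$ sends $(0,e_n)$ to $(m\rho,e_n)$. $\square$

Let $d(\xi)=\max\{0,\arcsin\xi_n\}$ be the spherical distance from $\xi$ to the lower hemisphere. For $c\in\mathbb R$, define the shear
$$\sigma_c(\tau,\xi)=(\tau+c\,d(\xi),\ \xi).$$
It is bi-Lipschitz on the cylinder, it preserves volume, and its inverse is $\sigma_{-c}$.

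**2.7. Lemma.** *If $L\ge1$ and $|c|=L-1/L$, then $\sigma_c\in Id_{L^n}(\partial H^n)$.*

*Proof.* Almost everywhere, $D\sigma_c$ is either the identity or, in a suitable orthonormal frame, the matrix $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)\oplus I_{n-2}$. This matrix has singular values $L,1,\dots,1,1/L$, so both of its dilatations equal $L^n$. The points $0$ and $\infty$ are removable [Vä, 17.3]. $\square$

The next lemma is the source of the constant $\pi$ in the upper bounds.

**2.8. Lemma.** *Let $n\ge3$, $\ell>0$, $\Lambda>0$, and $T=\{(s,t):0<s<t<\ell\}$. Let $r,R:T\to(0,\pi/2]$ be Borel functions, with $r$ nonincreasing in $t$ and $R$ nondecreasing in $s$. Suppose that $a=-\Lambda\,\partial_tr$ and $b=\Lambda\,\partial_sR$ satisfy*
$$a^{n-1}b\ge\frac{P(r)}{P(R)},\qquad ab^{n-1}\ge\frac{P(R)}{P(r)}\qquad\text{a.e. in }T.\tag{2.9}$$
*Then $\ell\le\frac\pi2(n+1)^{1/n}\Lambda$.*

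*Proof.* By rescaling $s$ and $t$ we may assume $\Lambda=1$. Put
$$N=(n-1)^2,\qquad\theta=\frac{n(n-1)^{1-1/n}}{N+1}.$$

*Step 1: a pointwise inequality.* For $\alpha,\beta\ge0$, the arithmetic–geometric mean inequality applied to $n-1$ copies of $(n-1)\alpha$ and one copy of $\beta$ gives
$$N\alpha+\beta\ge\theta(N+1)(\alpha^{n-1}\beta)^{1/n}.$$
Taking $\alpha=\beta=1$ shows that $\theta\le1$.

Consider a point where (2.9) holds. Multiplying the two inequalities gives $ab\ge1$, so $a+b\ge2\ge2\theta$. If $r\ge R$, then $P(r)\ge P(R)$. Hence $a^{n-1}b\ge1$, and so $Na+b\ge\theta(N+1)$. Taking nonnegative combinations of these two linear inequalities, we obtain
$$p(a-\theta)+q(b-\theta)\ge0\qquad\text{if } r\ge R\text{ and } 0<q\le p\le Nq.\tag{2.10}$$
By symmetry, the same inequality holds if $R\ge r$ and $0<p\le q\le Np$.

*Step 2: integration.* Let $\Phi:\mathbb R\to\mathbb R$ be convex and $C^1$, with $1\le\Phi'\le N$. Set
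$$z=r+\theta(t-s),\qquad Z=R+\theta(t-s).$$
Since $z-Z=r-R$, Step 1 applies with $p=\Phi'(z)$ and $q=\Phi'(Z)$. It gives
$$-\partial_t\Phi(z)+\partial_s\Phi(Z)=\Phi'(z)(a-\theta)+\Phi'(Z)(b-\theta)\ge0\qquad\text{a.e.}$$

For fixed $s$, the function $\Phi(z)-N\theta t$ is nonincreasing in $t$. For fixed $t$, the function $\Phi(Z)+N\theta s$ is nondecreasing in $s$. The integral of the absolute value of the derivative of a monotone function is at most its total increment. Since $0<r,R\le\pi/2$, it follows that
$$\int_s^\ell-\partial_t\Phi(z)\,dt\le\Phi(\tfrac\pi2)-\Phi(\theta(\ell-s)),\qquad
\int_0^t\partial_s\Phi(Z)\,ds\le\Phi(\tfrac\pi2)-\Phi(\theta t).$$
Both integrands are bounded below by $-N\theta$, so Fubini's theorem applies. Integrating the first inequality in $s$ and the second in $t$, and adding, we get
$$\int_0^\ell\Phi(\theta t)\,dt\le\ell\,\Phi(\pi/2).\tag{2.11}$$

*Step 3: the choice of $\Phi$.* By uniform approximation, (2.11) also holds for
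$$\Phi(y)=\max\{y-\tfrac\pi2,\ N(y-\tfrac\pi2)\}.$$
If $\theta\ell>\pi/2$, it then says that $N(\theta\ell-\pi/2)^2\le(\pi/2)^2$. In either case $\theta\ell\le\frac\pi2\cdot\frac n{n-1}$. With $k=n-1$, this is
$$\ell\le\frac\pi2\,k^{1/n}(1+k^{-2}).$$

It remains to check that $k(1+k^{-2})^{k+1}\le k+2$. For $k=2$, the left side is $125/32<4$. For $k\ge3$,
$$(k+1)\log(1+k^{-2})\le\frac{k+1}{k^2}\le\frac2{k+1}\le\log\Big(1+\frac2k\Big).\qquad\square$$

The last lemma of this section will be used to pass from (1.7) to (1.8).

**2.12. Lemma.** *If $0<\delta\le\frac13\log4$ and $x>0$, there is an integer $m\ge1$ such that*
$$\sinh(mx+\delta)\le(1+2\delta^{2/3})\,m\sinh x.$$

*Proof.* Put $w=\delta^{1/3}$, so that $w<0.78$. For fixed $k>0$, the function
$$Q_k(w)=\frac{\sinh(kw+w^3)}{kw}$$
is a power series in $w^2$ with nonnegative coefficients and constant term $1$. Hence $(Q_k(w)-1)/w^2$ increases with $w$. We have
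$$Q_{0.8}(0.78)=2.136\ldots,\qquad Q_{1.6}(0.78)=2.171\ldots,$$
and both values are below $1+2(0.78)^2=2.2168$.

With $y_0=0.8w$, the inequality
$$\sinh(y+\delta)\le(1+2w^2)\,y$$
therefore holds at $y=y_0$ and at $y=2y_0$. By convexity it holds on $[y_0,2y_0]$.

If $x<y_0$, choose $m$ with $mx\in[y_0,2y_0]$ and use $x\le\sinh x$. If $x\ge y_0$, take $m=1$. The ratio $\sinh(x+\delta)/\sinh x$ decreases in $x$, so it is at most $\sinh(y_0+\delta)/y_0\le1+2w^2$. $\square$

## 3. Proof of Theorem 1.6

We first bound the displacement using only derivatives along the spheres.

**3.1. Lemma.** *Let $n\ge3$. Let $F$ be a quasiconformal self-map of $\overline{\mathbb R^n}$ that is the identity outside $H^n$, and suppose $F(\tau_0,e_n)=(\tau_0+\ell,e_n)$ with $\ell>0$. Let $u$ and $v$ be the first cylinder coordinates of $F$ and $F^{-1}$. If*
$$|\nabla_\xi u|^n\le\Lambda^nJ_F,\qquad|\nabla_\xi v|^n\le\Lambda^nJ_{F^{-1}}\qquad\text{a.e.},\tag{3.2}$$
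*then $\ell\le\frac\pi2(n+1)^{1/n}\Lambda$.*

*Proof.* After conjugating by a translation in $\tau$, we may assume $\tau_0=0$. Let $T$ be the triangle of Lemma 2.8.

*Step 1: two radii.* For $(s,t)\in T$, define the open sets
$$E(s,t)=\{\xi:u(s,\xi)>t\},\qquad E^*(s,t)=\{\xi:v(t,\xi)<s\}.$$
If $\xi_n\le0$, then $u(s,\xi)=s$ and $v(t,\xi)=t$. So both sets lie in the upper hemisphere.

Both sets are nonempty. The curve $F^{-1}([\ell,\infty)\times\{e_n\})$ starts at $(0,e_n)$ and runs to $\tau=+\infty$. It therefore meets the sphere $\tau=s$, at a point where $u\ge\ell>t$. Likewise, the curve $F((-\infty,0]\times\{e_n\})$ runs from $\tau=-\infty$ to $(\ell,e_n)$. It meets the sphere $\tau=t$ at a point where $v\le0<s$.

We may thus define $r,R:T\to(0,\pi/2]$ by
$$A(r(s,t))=|E(s,t)|,\qquad A(R(s,t))=|E^*(s,t)|.$$
These functions are lower semicontinuous by Fatou's lemma. Also, $r$ is nonincreasing in $t$ and $R$ is nondecreasing in $s$.

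*Step 2: two measures.* For a Borel set $B\subset T$, let
$$\Omega_B=\{(s,\xi):(s,u(s,\xi))\in B\}.$$
Then
$$F(\Omega_B)=\{(t,\xi):(v(t,\xi),t)\in B\}.$$
Define finite Borel measures on $T$ by $\nu(B)=|\Omega_B|$ and $\nu^*(B)=|F(\Omega_B)|$. Let $h$ and $h^*$ be the densities of their absolutely continuous parts.

Let $B\subset T$ be an open square with sides parallel to the axes. For almost every $s$, the function $u(s,\cdot)$ belongs to $W^{1,1}(S^{n-1})$. Apply in turn the isoperimetric inequality, (2.3), (3.2) and Hölder's inequality:
$$\iint_BP(r)\,ds\,dt\le\int_{\Omega_B}|\nabla_\xi u|\le\Lambda\int_{\Omega_B}J_F^{1/n}\le\Lambda\,\nu(B)^{1-1/n}\,\nu^*(B)^{1/n}.$$
The same argument for $v$ on $F(\Omega_B)$ gives
$$\iint_BP(R)\,ds\,dt\le\Lambda\,\nu^*(B)^{1-1/n}\,\nu(B)^{1/n}.$$
Divide by $|B|$ and shrink $B$ to its center. Lebesgue's differentiation theorem for measures yields
$$P(r)^n\le\Lambda^nh^{n-1}h^*,\qquad P(R)^n\le\Lambda^nh\,(h^*)^{n-1}\qquad\text{a.e. in }T.\tag{3.3}$$

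*Step 3: the densities.* For $0<t_1<t_2<\ell$ and any interval $I\subset(0,t_1)$,
$$\int_I\int_{t_1}^{t_2}h\,dt\,ds\le\nu(I\times(t_1,t_2])=\int_I\big[A(r(s,t_1))-A(r(s,t_2))\big]\,ds.$$
Hence, for almost every $s$,
$$\int_{t_1}^{t_2}h(s,t)\,dt\le A(r(s,t_1))-A(r(s,t_2))$$
for all rational $t_1,t_2$ with $s<t_1<t_2<\ell$. Divide by $t_2-t_1$ and let $t_1\uparrow t$ and $t_2\downarrow t$. This gives
$$h\le-P(r)\,\partial_tr\qquad\text{a.e.}\tag{3.4}$$

In the same way, for $0<s_1<s_2<\ell$ and an interval $I\subset(s_2,\ell)$,
$$\nu^*([s_1,s_2)\times I)=\int_I\big[A(R(s_2,t))-A(R(s_1,t))\big]\,dt,$$
and therefore
$$h^*\le P(R)\,\partial_sR\qquad\text{a.e.}\tag{3.5}$$

Substituting (3.4) and (3.5) in (3.3) gives (2.9). Lemma 2.8 completes the proof. $\square$

**3.6. Proof of Theorem 1.6.** Put $L=K^{1/n}$. By Lemma 2.7, the shear $\sigma_{L-1/L}$ belongs to $Id_K(\partial H^n)$. It sends $(0,e_n)$ to $(\frac\pi2(L-1/L),e_n)$. By Lemma 2.5, this proves the lower bound in (1.7).

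For the upper bound, let $g\in Id_K(\partial H^n)$ satisfy $g(0,e_n)=(\rho,e_n)$ with $\rho\ge0$. For $c>0$, set
$$F=\sigma_c\circ g\circ\sigma_c.$$
This map is quasiconformal and is the identity outside $H^n$. It sends $(-c\pi/2,e_n)$ to $(\rho+c\pi/2,e_n)$, so $\ell=\rho+c\pi$.

The first coordinate of $F$ is $u=\eta\circ g\circ\sigma_c$, where $\eta(\tau,\xi)=\tau+c\,d(\xi)$. Almost everywhere:

- $|\nabla\eta|\le\sqrt{1+c^2}$;
- $D\sigma_c$ takes a unit vector $e$ tangent to the sphere to $(c\,\partial_ed,e)$, which has length at most $\sqrt{1+c^2}$;
- $J_F=J_g\circ\sigma_c$.

The chain rule and (2.2) now give
$$|\nabla_\xi u|\le(1+c^2)\,|Dg|\circ\sigma_c\le(1+c^2)\,K^{1/n}J_F^{1/n}.$$
The same computation applies to $F^{-1}=\sigma_{-c}\circ g^{-1}\circ\sigma_{-c}$. Thus (3.2) holds with $\Lambda=(1+c^2)K^{1/n}$.

Write $M=((n+1)K)^{1/n}$. Lemma 3.1 gives
$$\rho+c\pi\le\frac\pi2\,M(1+c^2).$$
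Choosing $c=1/M$, we get $\rho\le\frac\pi2(M-1/M)$. This is the upper bound in (1.7).

Finally, let $K>1$, $x=(\log K)/n$, and $\delta=(\log(n+1))/n\le\frac13\log4$. By (2.6) and (1.7), for every integer $m\ge1$,
$$\Psi_n(K)\le\frac{\Psi_n(K^m)}m\le\frac\pi m\sinh(mx+\delta).$$
Lemma 2.12 now yields (1.8). For $K=1$, let $m\to\infty$ instead. $\square$

**3.7. Proof of Corollary 1.9.** Put $y=(\log K)/n$. Since $2.2\pi<7$, we have $\Psi_n(K)\le7\sinh y$.

For $x,x'\in B^n$ we have $|x-x'|\le2\tanh(\rho_{B^n}(x,x')/4)$, with equality when $x'=-x$ [Vu2, 2.27]. A Möbius conjugation places $x$ and $f(x)$ symmetrically about the origin. So the supremum in part 1 equals $2\tanh(\Psi_n(K)/4)$, and the limit follows from (1.7) and (1.8).

The function $\tanh(\frac74\sinh y)$ vanishes at $0$. Its derivative is at most $\frac74$, because $\frac74\sinh y\ge y$. Hence the supremum is at most $\frac72y$.

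For part 2, we may assume $d_G(x)\le d_G(f(x))$, after replacing the pair $(f,x)$ by $(f^{-1},f(x))$ if necessary. Let $U\supset G$ be a supporting half-space at a point of $\partial G$ nearest to $x$. Then $d_U(x)=d_G(x)$ and $f\in Id_K(\partial U)$. Since $j_U\le\rho_U$ [Vu2, 2.41],
$$j_G(x,f(x))\le j_U(x,f(x))\le\rho_U(x,f(x))\le\Psi_n(K).\qquad\square$$

**3.8. Proof of Theorem 1.10.** We return to Euclidean coordinates, and $C$ denotes constants depending only on $n$. Let $f\in Id_K(\partial B^n)$, where $\epsilon=(\log K)/n$ is small and positive. By Möbius conjugation, it suffices to estimate $|f(0)|$ when $f(0)$ is a nonnegative multiple of $e_1$.

We use Reshetnyak's stability theorem [R, Chapter 4, Theorem 4.1] on the ball $\Omega=\{|x|<3\}$; see [Z, Theorem 1.3] for the form needed here. It provides, for $K$ close enough to $1$, a Möbius map $\phi$ with
$$\|\phi\circ f-\mathrm{id}\|_{L^\infty(\Omega)}+\|D(\phi\circ f)-I\|_{L^{2n}(\Omega)}\le C\epsilon.$$

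Since $f(\Omega)=\Omega$, Corollary 1.9 gives $|\phi-\mathrm{id}|\le C\epsilon$ on $\Omega$. The Möbius group is a finite-dimensional Lie group, so also $|D\phi-I|\le C\epsilon$ on $B^n$. Consequently the field $V=(f-\mathrm{id})/\epsilon$, which vanishes outside $B^n$, satisfies $\|DV\|_{L^{2n}}\le C$. By Morrey's inequality, its $\frac12$-Hölder constant is at most $C$.

Let $SV=\frac12(DV+DV^T)-\frac1n(\operatorname{div}V)I$ be the Ahlfors operator. We claim that
$$|SV|\le1+C\epsilon|DV|^2\qquad\text{a.e.}$$
Where $\epsilon|DV|>1/2$, this follows from $|SV|\le2|DV|$. Elsewhere, the logarithms of the singular values of $Df=I+\epsilon DV$ differ from the eigenvalues of $\frac\epsilon2(DV+DV^T)$ by at most $C\epsilon^2|DV|^2$. By (2.2), each of these logarithms is within $\epsilon$ of their mean. This proves the claim.

Let $W$ be a standard mollification of $V$ at scale $\lambda\in(0,1)$. Then
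$$|SW|\le1+C\epsilon\lambda^{-n},\qquad|W(0)-V(0)|\le C\lambda^{1/2}.$$
On the $(x_1,x_2)$-plane, put $w=W_1+iW_2$. This function is supported in the disk of radius $1+\lambda$. The quantity $|\bar\partial w|$ is half the difference of the eigenvalues of the upper left $2\times2$ block of $SW$, so $|\bar\partial w|\le|SW|$. The Cauchy–Pompeiu formula gives
$$|w(0)|\le\frac1\pi\iint_{|z|<1+\lambda}\frac{|\bar\partial w|}{|z|}\le2(1+\lambda)(1+C\epsilon\lambda^{-n}).$$

Let $\epsilon\to0$ and then $\lambda\to0$. We obtain $|f(0)|\le(2+o(1))\epsilon$, uniformly in $f$. Hence $\rho_{B^n}(0,f(0))\le(4+o(1))\epsilon$. $\square$

**3.9. Remark.** We compare these results with Theorem 1.3. Let $\kappa(\ell)=\gamma_n(\coth(\ell/2))$ be the capacity in $B^n$ of a hyperbolic segment of length $\ell$. Strong subadditivity of capacity [HKM, Theorem 2.2], applied to two overlapping segments, shows that $\kappa$ is concave. Hence $\kappa(\ell/K)\ge\kappa(\ell)/K$, which means
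$$\varphi_{1/K,n}(r)\le\tanh\big(K^{-1}\operatorname{artanh}r\big).$$
It follows that the right side of (1.4) is at least $2\log K$, and that the right side of (1.5) is at least
$$\log\frac2{3^{1/K}-1}\ \ge\ \log K.$$
Neither bound decays with $n$, whereas (1.8) is asymptotic to $\pi(\log K)/n$ for fixed $K$.

The expression $\log\frac2{3^{1/K}-1}$ has slope $\frac32\log3>\frac43$ at $K=1$. So Theorem 1.10 is stronger than (1.4) and (1.5) for $K$ near $1$, in every dimension $n\ge3$.

Finally, $\varphi_{1/K,n}(r)\le r^\beta$ with $\beta=K^{1/(n-1)}$ [Vu2, 7.47]. Both older bounds are therefore at least $\log(2^\beta-1)$, and (1.7) is stronger for large $K$ in every dimension $n\ge3$.

We do not make this comparison for intermediate $K$ in low dimensions. By the lower bound in (1.7), however, no estimate can improve on (1.8) by more than the factor $1+\varepsilon_n$.
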